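\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title{A calibration for the Cartan cone in the Alt-Caffarelli problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Free boundary, Alt-Caffarelli, calibrations, Cartan polynomials}
\subjclass[2020]{35R35}

\begin{document}

\begin{abstract}
Carducci and Velichkov showed, with the help of a computer, that the one-phase cones built on Cartan's cubics are unstable in dimensions $5$, $8$, $14$ and minimizing in dimension $26$. We give a short proof which can be checked by hand. Instability follows from an elementary test function, and minimality from the divergence theorem applied to an explicit vector field.
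\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The Alt-Caffarelli energy \cite{AC} of a function $v\in H^1(D)$, where $D\subset\R^d$, is
\[
J(v,D):=\int_D|\nabla v|^2\,dx+|\{v>0\}\cap D|.
\]
Its non-negative critical points solve the one-phase problem
\begin{equation}\label{eq:onephase}
\Delta v=0\quad\text{in }\{v>0\},\qquad |\nabla v|=1\quad\text{on }\partial\{v>0\}.
\end{equation}
By a theorem of Weiss \cite{W}, blow-ups of minimizers at free boundary points are $1$-homogeneous. To understand singularities, one therefore has to decide which $1$-homogeneous solutions, or \emph{cones}, minimize $J$.

A cone $U$ is \emph{minimizing} if $J(U,D)\le J(v,D)$ whenever $D$ is a bounded domain and $v-U\in H^1_0(D)$. Suppose that $\Omega:=\{U>0\}$ is smooth away from the origin, with outer unit normal $\nu$ and mean curvature $H:=-\dv\nu$. The second variation of $J$ at $U$, computed by Caffarelli, Jerison and Kenig \cite{CJK}, is the form
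\begin{equation}\label{eq:Q}
Q(\varphi):=\int_\Omega|\nabla\varphi|^2\,dx-\int_{\partial\Omega}H\varphi^2\,d\mathcal H^{d-1},\qquad \varphi\in C^1_c(\R^d\setminus\{0\}),
\end{equation}
and $U$ is \emph{unstable} if $Q(\varphi)<0$ for some $\varphi$.

De Silva and Jerison \cite{DJ} found the first singular minimizing cone, in $\R^7$, by trapping minimizers between dilations of a subsolution and of a supersolution. The same method gave the examples with bi-orthogonal symmetry of Firester, Tsiamis and Wang \cite{FTW}, and the example in $\R^{26}$ of Carducci and Velichkov \cite{CV}, which is our subject. The latter belongs to the family of isoparametric cones of Firester, Tsiamis and Zhao \cite{FTZ}, who announce a study of stability and minimality for that family. For the earlier history of these cones, see the references in \cite{CV}.

\subsection{Main results}
Let $d\in\{5,8,14,26\}$ and let $P$ be Cartan's cubic in $\R^d$ \cite{C}. All we need to know about it is that it is a $3$-homogeneous polynomial with
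\begin{equation}\label{eq:cartan}
\Delta P=0,\qquad|\nabla P|^2=9|x|^4.
\end{equation}
Write $\rho:=|x|$ and $t:=\rho^{-3}P(x)$. Let $t_d$ be the only zero in $(0,1)$ of
\[
f(t):={}_2F_1\Big(\frac{d-1}6,-\frac16;\frac12;t^2\Big),
\]
and let $c_d:=9(1-t_d^2)f'(t_d)^2$. The \emph{one-phase Cartan cone} is
\[
U_d:=c_d^{-1/2}\rho f(t)\quad\text{if }|t|\le t_d,\qquad U_d:=0\quad\text{otherwise}.
\]
We give a new proof of the main theorem of \cite{CV}.

\begin{theorem}\label{thm:main}
The cones $U_5$, $U_8$ and $U_{14}$ are unstable. The cone $U_{26}$ is minimizing.
\end{theorem}

In \cite{CV}, instability is obtained by evaluating hypergeometric functions numerically. Minimality rests on the barrier method, with a supersolution glued from three pieces and subject to thirteen conditions, most of which are checked by computer. The proof below needs no barriers, no existence or regularity theory for minimizers, and no machine computation. Its only numerical input is the sum of three terms of the series of $f$.

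\subsection{Strategy of the proof}
Both halves of the theorem come from the classical completion of the square
\begin{equation}\label{eq:square}
|\nabla\varphi|^2-\dv(\varphi^2b)=|\nabla\varphi-\varphi b|^2-(\dv b+|b|^2)\varphi^2,
\end{equation}
valid for any $C^1$ vector field $b$. We use an explicit family of fields $b_\beta$ whose normal component on $\partial\Omega$ equals $H$. If $d\le14$, one of them has $\dv b+|b|^2\ge0$, and this gives instability. If $d=26$, one of them has $\dv b+|b|^2\le0$ in $\Omega$. We extend it across the free boundary, add a unit field $a$ which extends $\nu$, and show that
\[
\dv\big((v-U)^2b-2(v-U)a\big)
\]
is a pointwise lower bound for the difference between the energy densities of a competitor $v$ and of $U$.

This is a calibration argument, of the kind developed by Alberti, Bouchitt\'e and Dal Maso \cite{ABD} and applied to the Alt-Caffarelli functional by Bouchitt\'e and Fragal\`a \cite{BF}. We borrow two ideas from minimal cones. As in De Philippis and Paolini \cite{DP}, the fields only have to satisfy differential inequalities. As in Lawlor's vanishing calibrations \cite{L}, they are only needed in a wedge around the cone. The second point keeps us away from the focal sets $\{t=\pm1\}$, which are responsible for the third piece of the supersolution in \cite{CV}.

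\subsection{Structure of the paper}
Section \ref{sec2} sets up the coordinates and the fields $b_\beta$. Section \ref{sec3} treats $d=5,8,14$, and Section \ref{sec4} treats $d=26$.

\section{Construction of one-phase Cartan cones}\label{sec2}
As in \cite{CV}, we work on the open cone $\{|t|<1\}$ with the angle $\theta:=\frac13\arcsin t$. We set
\[
e_\rho:=\nabla\rho,\qquad e_\theta:=\rho\nabla\theta,\qquad T:=\tan3\theta,\qquad h:=(d-2)T.
\]
A prime on a function of $\theta$ denotes $d/d\theta$, so that $T'=3(1+T^2)$. We write $\theta_0,T_0,h_0$ for the values of $\theta,T,h$ at $t=t_d$. The following facts are known \cite{CV,FTZ}; we include the proofs.

\begin{proposition}\label{prop:cone}
The function $U=U_d$ is well defined and solves \eqref{eq:onephase} away from the origin. In $\Omega=\{|\theta|<\theta_0\}$ we have $U=\rho u(\theta)$, where $u$ is even and
\begin{equation}\label{eq:u}
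u''=hu'-(d-1)u,\qquad u(\theta_0)=0,\qquad u'(\theta_0)=-1.
\end{equation}
On $\partial\Omega\setminus\{0\}$ we have $\nu=\operatorname{sign}(\theta)e_\theta$ and $H=h_0/\rho$.
\end{proposition}

\subsection{The divergence in the variables $(\rho,\theta)$}
\begin{lemma}
The vectors $e_\rho,e_\theta$ are orthonormal. For $k\in\R$ and $C^1$ functions $p(\theta),q(\theta)$,
\begin{equation}\label{eq:div}
\dv\big(\rho^k(pe_\rho+qe_\theta)\big)=\rho^{k-1}\big((k+d-1)p+q'-hq\big).
\end{equation}
\end{lemma}
\begin{proof}
We have $\nabla t=\rho^{-3}\nabla P-3t\rho^{-2}x$ and $\Delta\rho^{-3}=-3(d-5)\rho^{-5}$. By \eqref{eq:cartan} and Euler's identity $x\cdot\nabla P=3P$,
\[
x\cdot\nabla t=0,\qquad\rho^2|\nabla t|^2=9(1-t^2),\qquad\rho^2\Delta t=-3(d+1)t.
\]
Since $t=\sin3\theta$, the first two identities give the orthonormality. The third becomes $3\rho^2\cos3\theta\,\Delta\theta-9t=-3(d+1)t$, that is, $\rho^2\Delta\theta=-h$. Hence $\dv e_\theta=-h/\rho$. As $\dv e_\rho=(d-1)/\rho$, the product rule gives \eqref{eq:div}.
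\end{proof}

\subsection{The profile}
\begin{proof}[Proof of Proposition \ref{prop:cone}]
The hypergeometric series reads
\begin{equation}\label{eq:series}
f(t)=1-\sum_{k\ge1}\gamma_kt^{2k},\qquad\gamma_1=\frac{d-1}{18},\qquad\frac{\gamma_{k+1}}{\gamma_k}=\frac{(6k+d-1)(6k-1)}{18(2k+1)(k+1)}.
\end{equation}
For $d\ge5$ the last ratio is at least $\frac{2k-1}{2k+1}$, so $\gamma_k\ge\gamma_1/(2k-1)$. Thus $f'<0$ on $(0,1)$, and $f$ decreases from $1$ to $-\infty$. This gives the unique zero $t_d$.

The recursion in \eqref{eq:series} is equivalent to $9(1-t^2)f''-3(d+1)tf'+(d-1)f=0$. For $u(\theta):=c_d^{-1/2}f(\sin3\theta)$, this equation and the definition of $c_d$ give \eqref{eq:u}. In $\Omega$ we have $\nabla U=ue_\rho+u'e_\theta$. Therefore $\Delta U=0$ by \eqref{eq:div}, and $\nabla U=-\nu$ on $\partial\Omega\setminus\{0\}$. The value of $H$ follows from $\dv e_\theta=-h/\rho$.
\end{proof}

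\subsection{A family of vector fields}
For $\beta\in\R$ let
\[
b_\beta:=\rho^{-1}(\beta e_\rho+he_\theta).
\]
Then $b_\beta\cdot\nu=H$ on $\partial\Omega\setminus\{0\}$. By \eqref{eq:div}, $\rho^2\dv b_\beta=(d-2)\beta+h'-h^2$, and so
\begin{equation}\label{eq:riccati}
\rho^2\big(\dv b_\beta+|b_\beta|^2\big)=\beta(\beta+d-2)+3(d-2)(1+T^2).
\end{equation}

\section{Instability of \texorpdfstring{$U_5$, $U_8$ and $U_{14}$}{U5, U8 and U14}}\label{sec3}
As in \cite{CJK,JS}, we test \eqref{eq:Q} with a cut-off of a subsolution of the linearized problem. Here the subsolution is elementary, and the value of $t_d$ plays no role.

\begin{proposition}\label{prop:unstable}
For $d=5,8,14$, the cone $U_d$ is unstable.
\end{proposition}
\begin{proof}
Let $n:=d-2\le12$ and
\[
w:=\rho^{-n/2}(\cos3\theta)^{-n/3},\qquad\text{so that}\qquad\nabla w=w\,b_{-n/2}.
\]
Given $\eta\in C_c^\infty(0,\infty)$, choose $\varphi\in C^\infty_c(\R^d\setminus\{0\})$ equal to $\eta(\rho)w$ in $\Omega$. Since $b_{-n/2}\cdot\nu=H$, the divergence theorem, \eqref{eq:square} and \eqref{eq:riccati} give
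\[
Q(\varphi)=\int_\Omega w^2\bigg(\eta'(\rho)^2-\Big(\frac{n(12-n)}4+3nT^2\Big)\frac{\eta(\rho)^2}{\rho^2}\bigg)dx.
\]
The coefficient of $\eta^2/\rho^2$ in the inner bracket is positive for $\theta\ne0$. In polar coordinates we therefore get
\[
Q(\varphi)=C_1\int_0^\infty\eta'(\rho)^2\rho\,d\rho-C_2\int_0^\infty\eta(\rho)^2\,\frac{d\rho}\rho,
\]
with $C_1,C_2>0$ independent of $\eta$. Take $\eta(\rho)=\zeta(\varepsilon\log\rho)$, where $0\not\equiv\zeta\in C_c^\infty(\R)$. Then $Q(\varphi)=C_1\varepsilon\int(\zeta')^2-C_2\varepsilon^{-1}\int\zeta^2$, which is negative for small $\varepsilon>0$.
\end{proof}

\section{Minimality of \texorpdfstring{$U_{26}$}{U26}}\label{sec4}
From now on $d=26$ and $U=U_{26}$, so that $h=24T$ and $h'=72(1+T^2)$.

\begin{proposition}\label{prop:min}
The cone $U_{26}$ is minimizing.
\end{proposition}

Define $\theta_1\in(\theta_0,\pi/6)$ by $\tan3\theta_1=T_0+1$, and let
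\[
S:=\{\theta_0<|\theta|<\theta_1\},\qquad\Gamma_i:=\{|\theta|=\theta_i\}\quad(i=0,1).
\]
We orient both hypersurfaces $\Gamma_i$ by $\nu:=\operatorname{sign}(\theta)e_\theta$.

\subsection{A criterion for minimality}
\begin{lemma}\label{lem:criterion}
Let $a$ be a $0$-homogeneous vector field on $S$, and let $b$ be a $(-1)$-homogeneous vector field on $\Omega\cup S$. Suppose that, in each of $\Omega$ and $S$, they are $C^1$ up to the boundary away from the origin, and that:
\begin{itemize}
\item[(i)] $\dv b+|b|^2\le0$ in $\Omega\cup S$;
\item[(ii)] $\dv(U^2b)\le|\nabla U|^2-1$ in $\Omega$;
\item[(iii)] $|a|\le1$ and $\dv a+a\cdot b\ge0$ in $S$;
\item[(iv)] on $\Gamma_0$, $a\cdot\nu=1$ and $b\cdot\nu$ has no jump; on $\Gamma_1$, $a\cdot\nu=0$ and $b\cdot\nu\ge0$.
\end{itemize}
Then $U$ is minimizing.
\end{lemma}
\begin{proof}
Let $D$ be bounded and let $v-U\in H^1_0(D)$. Replacing $v$ by $v_+$, we may assume $v\ge0$. Extend $v$ by $U$ outside $D$. Extend $a$ to $\Omega$ by $a:=-\nabla U$, so that $a\cdot\nu$ has no jump on $\Gamma_0$. Set
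\[
\varphi:=v-U,\qquad X:=\varphi^2b-2\varphi a\quad\text{in }\Omega\cup S.
\]

\emph{Step 1. We show that $\int_{\Omega\cup S}\dv X\,dx\ge0$.} If $\varphi\in C_c^\infty(\R^d\setminus\{0\})$, then by (iv) and the divergence theorem the integral equals $\int_{\Gamma_1}\varphi^2\,b\cdot\nu\,d\mathcal H^{d-1}\ge0$. In general,
\[
\dv X=2(\varphi b-a)\cdot\nabla\varphi+\varphi^2\dv b-2\varphi\dv a,
\]
and $|a|$, $\rho|b|$, $\rho|\dv a|$, $\rho^2|\dv b|$ are bounded by homogeneity. Let $B\supset D$ be a ball. By Hardy's inequality $\|\varphi/\rho\|_{L^2}\le C\|\nabla\varphi\|_{L^2}$, the integral is a continuous function of $\varphi\in H^1_0(B)$. Since $C_c^\infty(B\setminus\{0\})$ is dense in $H^1_0(B)$, the claim follows.

\emph{Step 2. We show that, almost everywhere in $\Omega\cup S$,}
\begin{equation}\label{eq:pointwise}
\dv X\le|\nabla v|^2+\mathbf 1_{\{v>0\}}-|\nabla U|^2-\mathbf 1_{\{U>0\}}.
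\end{equation}
Recall that $\nabla v=0$ almost everywhere on $\{v=0\}$.

In $\Omega$ we have $\dv(-2\varphi a)=2\nabla U\cdot\nabla\varphi$, so \eqref{eq:pointwise} amounts to
\[
\dv(\varphi^2b)\le|\nabla\varphi|^2-\mathbf 1_{\{v=0\}}.
\]
On $\{v>0\}$ this follows from \eqref{eq:square} and (i). On $\{v=0\}$ we have $\varphi=-U$ and $\nabla\varphi=-\nabla U$ almost everywhere, and the inequality is (ii).

In $S$ we have $U=0$ and $\varphi=v$. Both sides of \eqref{eq:pointwise} vanish almost everywhere on $\{v=0\}$. On $\{v>0\}$, by (i) and (iii),
\begin{align*}
\dv X&\le|\nabla v|^2+|vb-a|^2+v^2\dv b-2v\dv a\\
&=|\nabla v|^2+|a|^2+v^2(\dv b+|b|^2)-2v(\dv a+a\cdot b)\le|\nabla v|^2+1.
\end{align*}
This proves \eqref{eq:pointwise}.

The right-hand side of \eqref{eq:pointwise} is non-negative almost everywhere outside $\Omega\cup S$, and its integral over $\R^d$ is $J(v,D)-J(U,D)$. By the two steps, this integral is non-negative.
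\end{proof}

\subsection{Two estimates on the profile}
\begin{lemma}\label{lem:profile}
We have $72T_0^2<47$, and $u'\le-8T(1+3T^2)u$ on $[0,\theta_0]$.
\end{lemma}
\begin{proof}
By \eqref{eq:series},
\[
\gamma_1=\frac{25}{18}>1.38,\qquad\gamma_2=\frac{3875}{1944}>1.99,\qquad\gamma_3=\frac{407}{270}\cdot\frac{3875}{1944}>3.
\]
At $t^2=0.39$ the terms $\gamma_1t^2$, $\gamma_2t^4$, $\gamma_3t^6$ exceed $0.53$, $0.30$, $0.17$ respectively, so $f(t)<0$. Hence $t_d^2<0.39$ and
\[
72(1+T_0^2)=\frac{72}{1-t_d^2}<\frac{72}{0.61}<119.
\]

Next, let $p:=8T(1+3T^2)$ and $F:=u'+pu$. Then $p'=24(1+T^2)(1+9T^2)$, and \eqref{eq:u} gives, on $[0,\theta_0]$,
\[
F'-(h+p)F=-(25+hp+p^2-p')u=-(1+16T^2+744T^4+576T^6)u\le0.
\]
Since $F(0)=0$, it follows that $F\le0$.
\end{proof}

\subsection{Construction of the calibration in $\Omega$}\label{sub:in}
In $\Omega$ we take $b:=b_{-17}$. By \eqref{eq:riccati} and Lemma \ref{lem:profile},
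\[
\rho^2(\dv b+|b|^2)=72T^2-47<0,
\]
so (i) holds in $\Omega$. Since $U^2b=\rho u^2(-17e_\rho+he_\theta)$, formula \eqref{eq:div} gives
\begin{align*}
|\nabla U|^2-\dv(U^2b)&=u^2+(u')^2+442u^2-(hu^2)'+h^2u^2\\
&=(u'-hu)^2+(443-h')u^2=:E(\theta).
\end{align*}
Condition (ii) says that $E\ge1$. The function $E$ is even and $E(\theta_0)=1$, so it is enough to show that $E'\le0$ on $[0,\theta_0]$.

By \eqref{eq:u} we have $(u'-hu)'=-(25+h')u$. Also $h''=18h(1+T^2)$. Therefore
\begin{align*}
E'&=2u\Big((418-2h')u'+\big((25+h')h-\tfrac12h''\big)u\Big)\\
&=2u\Big((274-144T^2)u'+24T(88+63T^2)u\Big).
\end{align*}
On $[0,\theta_0]$ we have $0\le T<1$, so the coefficient of $u'$ is positive. By Lemma \ref{lem:profile},
\begin{align*}
E'&\le-16Tu^2\Big((274-144T^2)(1+3T^2)-3(88+63T^2)\Big)\\
&=-16Tu^2\big(10+489T^2-432T^4\big)\le0.
\end{align*}
This proves (ii).

\subsection{Construction of the calibration in $S$}\label{sub:out}
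In $S\cap\{\theta>0\}$ let $s:=T-T_0\in(0,1)$, and define
\[
b:=\frac{h_0}\rho\,e_\theta,\qquad a:=Re_\rho+Ae_\theta,\qquad\text{where}\qquad R:=\frac{2s}{1+s^2},\quad A:=\frac{1-s^2}{1+s^2}.
\]
Since $P$ is odd, the map $x\mapsto-x$ exchanges the two halves of $S$, and the fields $\nu$ and $b_{-17}$ are odd. We extend $a$ and $b$ to $S\cap\{\theta<0\}$ as odd fields. It then suffices to check the conditions for $\theta>0$.

We have $a\cdot\nu=A$, which equals $1$ at $s=0$ and $0$ at $s=1$. Moreover $b\cdot\nu=h_0/\rho>0$, which agrees with $b_{-17}\cdot\nu$ on $\Gamma_0$. This is (iv). By \eqref{eq:div},
\[
\rho^2(\dv b+|b|^2)=h_0(h_0-h)\le0,
\]
so (i) holds in $S$.

It remains to check (iii). Clearly $|a|=1$. We compute
\[
A'=-6R\,\frac{1+T^2}{1+s^2},\qquad(h-h_0)A=12R(1-s^2),
\]
and
\[
\frac{1+T^2}{1+s^2}=1+\frac{T_0^2+2T_0s}{1+s^2}\le1+T_0^2+2T_0s.
\]
Using \eqref{eq:div} once more,
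\begin{align*}
\rho(\dv a+a\cdot b)&=25R+A'-(h-h_0)A\\
&\ge R\big(7-6T_0^2-12T_0s+12s^2\big)=R\big(7-9T_0^2+3(2s-T_0)^2\big).
\end{align*}
This is non-negative, because $9T_0^2<47/8<7$ by Lemma \ref{lem:profile}.

\subsection{Conclusion of the proofs}
\begin{proof}[Proof of Proposition \ref{prop:min}]
The fields of Subsections \ref{sub:in} and \ref{sub:out} have the required homogeneity. Since $\theta_1<\pi/6$, they are smooth up to the boundary in each region, away from the origin. They satisfy (i)--(iv), so Lemma \ref{lem:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two assertions are Propositions \ref{prop:unstable} and \ref{prop:min}.
\end{proof}

\end{document}
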